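# Gradient regularity for variable-exponent fully nonlinear equations by direct comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bronzi, Pimentel, Rampasso and Teixeira that viscosity solutions of $|Du|^{\theta(x)}F(D^2u)=f$, with $\inf\theta>-1$, are of class $C^{1,\gamma}$. One explicit sup-convolution allows us to compare the solution directly with a solution of $F(D^2h)=0$, and a geometric series controls the error. The proof needs no Ishii–Lions estimate, no Harnack inequality for degenerate equations, no compactness argument and no cutting lemma. It treats the degenerate and singular regimes together.

## 1. Introduction

### The theorem

Let $F$ be a uniformly elliptic function of symmetric $d\times d$ matrices:
$$
F(0)=0,\qquad \lambda\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|\quad\text{for } N\ge0,
$$
where $0<\lambda\le\Lambda$ and $\|N\|$ is the operator norm. A viscosity solution of $F(D^2h)=0$ is called *$F$-harmonic*. Fix $\bar\alpha\in(0,1]$ and $C_0$ such that every $F$-harmonic function in $B_1$ satisfies
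$$
\|h\|_{C^{1,\bar\alpha}(B_{1/2})}\le C_0\|h\|_{L^\infty(B_1)}. \tag{1}
$$
By [7, Corollary 5.7], one can take $\bar\alpha$ and $C_0$ to depend only on $d,\lambda,\Lambda$.

We study the equation
$$
|Du|^{\theta(x)}F(D^2u)=f(x)\quad\text{in }B_1. \tag{2}
$$
Of a viscosity solution $u\in C(B_1)$ we require only the following. If $\varphi\in C^2$ touches $u$ from above at $x$ and $D\varphi(x)\neq0$, then $|D\varphi(x)|^{\theta(x)}F(D^2\varphi(x))\ge f(x)$. If it touches from below and $D\varphi(x)\ne0$, the reverse inequality holds. All the usual definitions imply this.

**Theorem.** *Let $\theta$ be bounded with $\inf\theta>-1$, let $f$ be locally bounded, and let $u\in C(B_1)$ be a viscosity solution of (2). Suppose that*
$$
0<\gamma<\bar\alpha,\qquad \gamma\le\frac1{1+\|\theta^+\|_\infty}.
$$
*Then $u\in C^{1,\gamma}_{\rm loc}(B_1)$, and*
$$
\|u\|_{C^{1,\gamma}(B_{1/2})}\le C\Big(1+\|u\|_\infty+\|f\|_\infty^{1/(1+\inf\theta)}\Big), \tag{3}
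$$
*where $C$ depends only on $\lambda,\Lambda,\bar\alpha,C_0$ and $\gamma$.*

Here $\theta^\pm$ are the positive and negative parts of $\theta$, and $\|\cdot\|_\infty$ is the pointwise supremum norm on $B_1$.

This contains the main theorem of Bronzi, Pimentel, Rampasso and Teixeira [4, Theorem 2.1]. That theorem assumes $\theta$ and $f$ continuous and gives the range
$$
\gamma<\min\Big\{\bar\alpha,\ \frac1{1+\|\theta^+\|_\infty+\|\theta^-\|_\infty}\Big\}.
$$

### Previous results and proofs

For constant $\theta\ge0$, gradient Hölder regularity is due to Imbert and Silvestre [10], and the sharp exponent to Araújo, Ricarte and Teixeira [1]. After [4], Baasandorj, Byun, Lee and Lee [3] treated general weights $\Phi(x,|Du|)$. Byun, Kim and Kim [5] added oblique boundary conditions. Sources in $L^p$, $p>d$, are treated by Kim and Lee [15] and, for general weights, by Wang, Yin and Zhuang [16]. The exponent in [16] is already independent of $\theta^-$, so we claim no novelty for that feature.

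The established proof scheme is that of [10], followed in [3, 4, 5, 15, 16]. Subtracting a plane from $u$ and rescaling gives a function $v$ whose equation degenerates at $Dv=-q$, for a possibly large vector $q$. One shows that $v$ is close to a solution of a homogeneous equation in three steps.

1. Prove a modulus of continuity that is uniform in $q$, treating small and large $q$ separately. This uses the Ishii–Lions method [12], or a Krylov–Safonov theory for equations that hold only for some gradients [11, 15], or both.
2. Argue by contradiction, passing to the limit along sequences of solutions, operators and slopes.
3. Prove a "cutting lemma": $|Dv+q|^\theta F(D^2v)=0$ implies $F(D^2v)=0$.

In [3, 16], negative exponents also require a preliminary Lipschitz estimate. A standard iteration then finishes the proof.

### What is new

Our contribution is a direct argument that replaces these three steps.

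- A sup-convolution with an explicit kernel traps $v$ between a subsolution and a supersolution of uniformly elliptic equations, with no restriction on their gradients (Lemma 1).
- Comparison bounds $\operatorname{osc}(v-h)$, for an $F$-harmonic $h$, by the oscillation of $v$ at a smaller scale **with coefficient exactly one**, plus a small error (Lemma 2).
- Since the coefficient is one, this inequality telescopes over scales (Proposition 3).

The result is an approximation lemma with an explicit rate and with the same operator $F$. Only the final iteration is retained from earlier proofs.

Several of the tools have a history. Sup-convolution is a classical device of viscosity theory [13]. Kernels that are flat near their minimum were used to handle vanishing gradients by Chen, Giga and Goto [8] and by Julin and Juutinen [14]. Armstrong and Smart [2] use maxima over small balls in a related way. Comparison with an $F$-harmonic function followed by iteration is Caffarelli's method [6]. Coupling the size of the singular term to $|q|$, as in (5) below, follows [4, 5].

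### What is quoted

Besides (1), we use two standard facts about the equation $F(D^2h)=0$ in a ball $B$.

- **Comparison** [7, Theorem 5.3 and Corollary 3.7]. If $w_1,w_2\in C(\overline B)$ satisfy $F(D^2w_1)\ge0\ge F(D^2w_2)$ in $B$ in the viscosity sense, and $w_1\le w_2$ on $\partial B$, then $w_1\le w_2$ in $B$.
- **Solvability** (Perron's method; see [9]). Every continuous function on $\partial B$ has an $F$-harmonic extension in $C(\overline B)$.

Comparison is already part of the textbook proof of (1). We quote nothing about degenerate or singular equations.

If $h$ is $F$-harmonic in $B_r(x_0)$ and $\operatorname{osc}h\le1$, then (1) applied to $r^{-2}(h(x_0+rx)-h(x_0))$ gives
$$
|Dh|\le C_0r^{-1},\qquad [Dh]_{\bar\alpha}\le C_0r^{-1-\bar\alpha}\qquad\text{in }B_{r/2}(x_0). \tag{4}
$$
For $a>0$, the operator $F_a(M)=F(aM)/a$ has the same constants $\lambda,\Lambda$. It also has the same $\bar\alpha,C_0$, because $h$ is $F_a$-harmonic exactly when $ah$ is $F$-harmonic.

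All differential inequalities are meant in the viscosity sense. The statement "$|F(D^2v)|\le g(Dv)$ where $Dv\in E$" means that $F(D^2v)\ge-g(Dv)$ and $F(D^2v)\le g(Dv)$ hold for test functions whose gradient at the contact point lies in $E$.

## 2. Approximation by $F$-harmonic functions

Throughout this section, $0<\varepsilon\le1$, $q\in\mathbb R^d$ is arbitrary, and $v\in C(\overline B_1)$ satisfies
$$
\operatorname*{osc}_{B_1}v\le1,\qquad |F(D^2v)|\le\varepsilon\Big(1+\frac{|Dv+q|}{1+|q|}\Big)\quad\text{where }|Dv+q|\ge\varepsilon. \tag{5}
$$
Constants $C$ in this section depend only on $\lambda,\Lambda,C_0$.

**Lemma 1.** *For each $\rho\in(0,1)$ there are $\underline v,\overline v\in C(\overline B_{1-\rho})$ such that*
$$
\inf_{B_\rho(x)}v\le\underline v(x)\le v(x)\le\overline v(x)\le\sup_{B_\rho(x)}v, \tag{6}
$$
$$
F(D^2\overline v)\ge-C\varepsilon/\rho,\qquad F(D^2\underline v)\le C\varepsilon/\rho\qquad\text{in }B_{1-\rho}. \tag{7}
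$$

The kernel in the proof is a shallow paraboloid continued by a steep cone. On the paraboloid its Hessian is small, so the equation is not needed. Elsewhere its slope is at least $\varepsilon$, so the equation is available.

*Proof.* It suffices to construct $\overline v$. The same construction for $-v$, $-q$ and $M\mapsto-F(-M)$ then gives $-\underline v$.

Put $s=\rho/3$ and $L=3(|q|+1/\rho)$, and define the $L$-Lipschitz function
$$
\psi(z)=\begin{cases}\dfrac{\varepsilon}{2s}\,(|z|^2-s^2),&|z|\le s,\\[2mm] L\,(|z|-s),&|z|\ge s.\end{cases}
$$
Since $L>|q|$, the function $\psi(z)-q\cdot z$ attains its minimum at a point $z_0$ with $|z_0|\le s$. Set
$$
K(z)=\psi(z_0+z)-\psi(z_0)-q\cdot z,\qquad \overline v(x)=\max_{y\in\overline B_1}\big\{v(y)-K(y-x)\big\}.
$$
Then $\overline v$ is continuous and $K\ge0=K(0)$. Since $\psi(z_0)\le0$, for $|z|>\rho$ we have
$$
K(z)\ge L(|z|-2s)-|q||z|\ge(L/3-|q|)|z|=|z|/\rho>1.
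$$
The choice $y=x$ gives $\overline v(x)\ge v(x)$. A maximizer $y$ therefore satisfies $K(y-x)\le v(y)-v(x)\le1$. Hence $|y-x|\le\rho$, and $\overline v(x)\le v(y)$ proves (6).

To prove (7), let $\varphi\in C^2$ touch $\overline v$ from above at $x\in B_{1-\rho}$. Let $y$ be a maximizer for $x$, so that $y\in B_1$, and put $z=z_0+y-x$. For small $e\in\mathbb R^d$, use $y+e$ and $y$ as competitors in the definition of $\overline v(x+e)$. This gives
$$
\varphi(x+e)-\varphi(x)\ge v(y+e)-v(y), \tag{8}
$$
$$
\varphi(x+e)-\varphi(x)+q\cdot e\ge\psi(z)-\psi(z-e), \tag{9}
$$
with equality at $e=0$.

If $|z|<s$, the right side of (9) is a quadratic polynomial in $e$ with Hessian $-(\varepsilon/s)I$. Hence $D^2\varphi(x)\ge-(\varepsilon/s)I$, and $F(D^2\varphi(x))\ge-3\Lambda\varepsilon/\rho$.

If $|z|\ge s$, then (9) implies
$$
\varepsilon\le|D\varphi(x)+q|\le L.
$$
The upper bound holds because $\psi$ is $L$-Lipschitz. For the lower bound, take $e=tz/|z|$ with $t\downarrow0$, and note that the left radial derivative of $\psi$ at $z$ is $\varepsilon$ or $L$. By (8), a translate of $\varphi$ touches $v$ from above at $y$. So (5) applies and gives
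$$
F(D^2\varphi(x))\ge-\varepsilon\Big(1+\frac L{1+|q|}\Big)\ge-\frac{4\varepsilon}\rho.\qquad\blacksquare
$$

**Lemma 2.** *Let $\rho\in(0,1)$ and $B=B_r(x_0)\subset B_{1-\rho}$. There is an $F$-harmonic function $h$ in $B$ with $\operatorname{osc}_Bh\le1$ and*
$$
\operatorname*{osc}_B\,(v-h)\le\sup_{y\in\partial B}\ \operatorname*{osc}_{B_\rho(y)}v+C\,\frac{\varepsilon r^2}\rho. \tag{10}
$$

*Proof.* Let $h$ be $F$-harmonic in $B$ with $h=\underline v$ on $\partial B$. Comparison with constants gives $\min v\le h\le\max v$, so $\operatorname{osc}_Bh\le1$.

Let $\omega$ be the supremum in (10). By (6), $\overline v\le h+\omega$ on $\partial B$. With the constant $C$ of (7), put
$$
P(x)=\frac{C\varepsilon}{2\lambda\rho}\big(r^2-|x-x_0|^2\big).
$$
Then $P=0$ on $\partial B$, and ellipticity gives $F(D^2(\overline v-P))\ge0\ge F(D^2(\underline v+P))$ in $B$. By comparison,
$$
h-P\le\underline v\le v\le\overline v\le h+\omega+P\quad\text{in }B.
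$$
Thus $\operatorname{osc}_B(v-h)\le\omega+2\max P$. $\blacksquare$

**Proposition 3.** *There is an $F$-harmonic function $h$ in $B_{1/4}$ with*
$$
\operatorname*{osc}_{B_{1/4}}h\le1,\qquad\operatorname*{osc}_{B_{1/4}}(v-h)\le C\varepsilon^{1/4}.
$$

*Proof.* For $k\ge1$ let
$$
\omega_k=\sup\Big\{\operatorname*{osc}_{B_{8^{-k}}(x)}v\ :\ |x|\le\tfrac34-2^{-k}\Big\}.
$$
Given $|x|\le\frac34-2^{-k}$, apply Lemma 2 with $B=B_{4^{-k}}(x)$ and $\rho=8^{-k-1}$. Every $y\in\overline B$ has $|y|\le\frac34-2^{-k-1}$, so
$$
\operatorname*{osc}_B\,(v-h)\le\omega_{k+1}+C2^{-k}.
$$
By (4), the oscillation of $h$ on $B_{8^{-k}}(x)$ is at most $2C_04^k8^{-k}=2C_02^{-k}$. Adding the two bounds gives
$$
\omega_k\le\omega_{k+1}+C2^{-k}.
$$
Since $v$ is uniformly continuous, $\omega_k\to0$. Summing the inequalities therefore yields $\omega_k\le C2^{-k}$.

Now choose $k\ge1$ with $16^{-k}<\varepsilon\le16^{1-k}$. Lemma 2 with $B=B_{1/4}$ and $\rho=8^{-k}$ gives an $h$ with
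$$
\operatorname*{osc}_{B_{1/4}}(v-h)\le\omega_k+C\varepsilon8^k\le C2^{-k}\le C\varepsilon^{1/4}.\qquad\blacksquare
$$

## 3. Proof of the theorem

What remains is the usual iteration. Constants may now also depend on $\bar\alpha$ and $\gamma$. We first prove (3), assuming that its right side is finite.

**Normalization.** Let $\kappa=2\big(1+\|u\|_\infty+\|f\|_\infty^{1/(1+\inf\theta)}\big)$. Replace $u$ by $u/\kappa$ and $F$ by $F_\kappa$. Then $\operatorname{osc}u\le1$, and the source becomes $\kappa^{-1-\theta(x)}f(x)$, which is at most $1$ in absolute value. Since $1-1/\gamma\le-\theta(x)\le1$, we obtain
$$
|F(D^2u)|\le|Du|^{1-1/\gamma}+|Du|\qquad\text{where }Du\ne0. \tag{11}
$$
The functions $\theta$ and $f$ play no further role.

**One step.** Suppose that $v$ satisfies (5). Take $h$ from Proposition 3 and put $b=Dh(0)$. By (4), there is a constant $C_1$ such that
$$
|b|\le C_1,\qquad\operatorname*{osc}_{B_\sigma}(v-b\cdot x)\le C_1\big(\sigma^{1+\bar\alpha}+\varepsilon^{1/4}\big)\quad\text{for }0<\sigma\le\tfrac18.
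$$
Fix $\sigma\le\frac18$ with $2C_1\sigma^{\bar\alpha-\gamma}\le1$, and fix $\varepsilon=\sigma^8$. With these choices, (5) for any of the operators $F_a$ implies
$$
\operatorname*{osc}_{B_\sigma}(v-b\cdot x)\le\sigma^{1+\gamma}\quad\text{for some }|b|\le C_1. \tag{12}
$$

**Iteration.** Put $C_2=C_1/(1-\sigma^\gamma)$ and fix $R_0\in(0,\frac14]$ with $(1+C_2)R_0\le\varepsilon$. Let $R_k=\sigma^kR_0$ and $A=R_0^{-1-\gamma}$, so that $A\ge1/\varepsilon$.

Given $x_0\in B_{1/2}$, we construct vectors $q_k$, starting from $q_0=0$, such that
$$
\operatorname*{osc}_{B_{R_k}(x_0)}(u-q_k\cdot x)\le AR_k^{1+\gamma},\qquad|q_{k+1}-q_k|\le C_1AR_k^\gamma. \tag{13}
$$
The first inequality holds for $k=0$. Suppose that $q_0,\dots,q_k$ have been constructed. Then $|q_k|\le C_2AR_0^\gamma$. Write $R=R_k$ and set
$$
v(x)=\frac{u(x_0+Rx)-R\,q_k\cdot x}{AR^{1+\gamma}},\qquad q=\frac{q_k}{AR^\gamma},\qquad a=AR^{\gamma-1}.
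$$
Then $\operatorname{osc}_{B_1}v\le1$, and (11) becomes
$$
|F_a(D^2v)|\le A^{-1/\gamma}|Dv+q|^{1-1/\gamma}+R\,|Dv+q|\qquad\text{where }Dv+q\ne0.
$$
Where $|Dv+q|\ge\varepsilon$, the first term is at most $\varepsilon^{1/\gamma}\varepsilon^{1-1/\gamma}=\varepsilon$. For the second term, note that
$$
R(1+|q|)\le R+C_2R^{1-\gamma}R_0^\gamma\le(1+C_2)R_0\le\varepsilon.
$$
So $v$ satisfies (5) for $F_a$. Take $b$ from (12) and put $q_{k+1}=q_k+AR^\gamma b$. Scaling back completes the induction.

**Conclusion.** By (13), $q_k$ converges to a vector $q_\infty$ with $|q_\infty|\le C$ and $|q_k-q_\infty|\le CR_k^\gamma$. For $0<|x-x_0|<R_0$, choose $k$ with $R_{k+1}\le|x-x_0|<R_k$. Then (13) gives
$$
|u(x)-u(x_0)-q_\infty\cdot(x-x_0)|\le CR_k^{1+\gamma}\le C|x-x_0|^{1+\gamma}.
$$
Thus $u$ is differentiable at every $x_0\in B_{1/2}$, and $|Du(x_0)|\le C$.

Let $x_0,x_1\in B_{1/2}$ and $t=|x_0-x_1|>0$. If $t<R_0/2$, the tangent planes at $x_0$ and $x_1$ both lie within $Ct^{1+\gamma}$ of $u$ on $B_t(x_0)$. Their slopes therefore satisfy
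$$
|Du(x_0)-Du(x_1)|\le Ct^\gamma.
$$
If $t\ge R_0/2$, the same inequality follows from $|Du|\le C$. Multiplying by $\kappa$ proves (3).

Finally, for any $\tau<1$ the same argument applies to $x_0\in B_\tau$ if we also require $R_0\le(1-\tau)/2$. It then uses $u$ and $f$ only on $\overline B_{(1+\tau)/2}$, where both are bounded. Hence $u\in C^{1,\gamma}_{\rm loc}(B_1)$. $\blacksquare$
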